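\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Suplength}{Suplength}
\DeclareMathOperator{\cat}{cat}

\title{Optimal Integral Cycles in Loop Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

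\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact simply connected Riemannian manifold and let $\beta\in H^n(\Omega X;\R)$ be nonzero. We determine, up to constant factors, the largest value of $\beta$ on a cycle of volume at most $L^n$ made of loops of length at most $L$. It is $\Theta(L^{n+r})$, where $r$ is the least length of an iterated integral representing $\beta$, and cycles with integer coefficients attain this order. There is no logarithmic loss and no formality hypothesis. For Elliott's class on the punctured manifold $[(\mathbb{CP}^2)^{\#4}\times S^2]^\circ$, this improves the lower bound $L^6/\log L$ to the exact order $L^6$.
\end{abstract}

\section{Introduction}

A homology class of a loop space can be represented with less volume if longer loops are allowed. This paper finds the exact rate of that exchange.

Throughout, $X$ is a compact simply connected Riemannian manifold, possibly with boundary, and $\Omega X$ carries the supremum metric. The \emph{suplength} of a chain is the supremum of the lengths of its loops. Elliott \cite{E1} defined the \emph{cohomological distortion} of $\beta\in H^n(\Omega X;\R)$ as
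\[
\delta_\beta(L)=\sup\{\langle\beta,Z\rangle : \Suplength(Z)\le L,\ \Vol(Z)\le L^n\},
\]
where $Z$ runs over real $n$-cycles. We write $\delta^{\mathbb Z}_\beta(L)$ for the supremum over integral cycles.

Let $r(\beta)$ be the least $r$ such that $\beta$ is represented by a closed sum of Chen's iterated integrals $\int\omega_1\cdots\omega_j$ with $j\le r$. For a nonzero homology class $\zeta$, put
\[
r(\zeta)=\min\{r(\beta):\langle\beta,\zeta\rangle\ne0\}.
\]

\begin{example}
Sweep out $S^k$ by loops, and run through each loop $L$ times. This multiplies the homology class and the suplength by $L$ and leaves the volume unchanged. A Pontryagin product of $r$ such cycles has bounded volume and suplength $O(L)$, and its class grows like $L^r$. This settles the problem for spheres \cite{E1,E2}. In general, the factors in such a product are chains with boundary, and these boundaries no longer cancel once the loops have been iterated.
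\end{example}

\subsection{Relation to earlier work and to Gromov's distortion}

Elliott \cite{E2} proved that every cycle $Z$ representing $\zeta$ satisfies $\Suplength(Z)^{r(\zeta)}\Vol(Z)\ge c>0$, and left open whether this is tight for general $X$. The same estimate gives $\delta_\beta(L)\lesssim L^{n+r(\beta)}$.

Gromov's distortion $\delta_\alpha(L)$ of a rational homotopy class $\alpha$ is the largest multiple of $\alpha$ represented by an $L$-Lipschitz sphere \cite{Gr}. If $\beta$ detects $\alpha$, then $\delta_\alpha\lesssim\delta_\beta$ \cite{E1}. Let $Y=[(\mathbb{CP}^2)^{\#4}\times S^2]^\circ$ and let $\alpha\in\pi_5(Y)\otimes\Q$ be the class of the puncture. Berdnikov and Manin \cite{BM} showed that $\delta_\alpha(L)=o(L^6)$, contrary to a conjecture of Gromov. The main theorem of \cite{E1} gives a class $\beta\in H^4(\Omega Y;\R)$ of length two which detects $\alpha$ and satisfies
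\[
\delta_\beta(L)\gtrsim L^6/\log L .
\]
Elliott's thesis \cite{E3} likewise gives lower bounds that match the upper bounds up to a logarithmic factor. For degrees of Lipschitz maps, Berdnikov, Guth and Manin \cite{BGM} proved that logarithmic losses really occur. We show that for cycles in loop space they never do.

\subsection{Statement of results}

\begin{thmx}\label{A}
Let $X$ be a compact simply connected Riemannian manifold and let $n\ge1$. As $L\to\infty$:
\begin{enumerate}
\item For every nonzero $\beta\in H^n(\Omega X;\R)$,
\[
\delta^{\mathbb Z}_\beta(L)\asymp\delta_\beta(L)\asymp L^{n+r(\beta)}.
\]
\item For every nonzero $\zeta\in H_n(\Omega X;\R)$, the infimal volume of a real cycle of suplength at most $L$ representing $\zeta$ is $\asymp L^{-r(\zeta)}$.
\end{enumerate}
The implied constants depend on $X$ and on the class.
\end{thmx}

The second part answers the question of \cite{E2}. The first separates the two notions of distortion on $Y$.

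\begin{corollary}\label{cor}
Elliott's class $\beta\in H^4(\Omega Y;\R)$ has $\delta_\beta^{\mathbb Z}(L)\asymp\delta_\beta(L)\asymp L^6$. Every class $\beta'$ detecting the puncture $\alpha$ satisfies $\delta_\alpha(L)=o(\delta_{\beta'}(L))$.
\end{corollary}

Both statements follow from a construction of integral cycles.

\begin{thmx}\label{B}
Let $n\geq 1$, let $\zeta\in H_n(\Omega X;\Q)$ be nonzero, and let $1\le r\le r(\zeta)$. There are an integer $c\ge1$ and a constant $C$ such that, for every power of two $\ell$, the class $c\ell^n\zeta$ is represented by an integral cycle $Z_\ell$ with
\[
\Suplength(Z_\ell)\le C\ell,\qquad \Vol(Z_\ell)\le C\ell^{n-r}.
\]
\end{thmx}

Here is the idea. In the Adams--Hilton model, $\zeta$ is a sum of words of length at least $r$, so we want to save a factor $1/\ell$ on each letter. Doubling loops saves a factor of two, but does not commute with products. In \cite{E1} the discrepancy is repaired at each dyadic scale. All scales cost the same, which produces the logarithm. We instead apply doubling to a single derivation, which multiplies each generator by the dimension of its cell. Its failure to commute with the differential is \emph{cubic}. By induction on degree, the cost of the repairs is then a convergent geometric series. A polynomial in the resulting operator yields the saving on every letter.

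The use of power maps, dyadic scales and the homology from a diagonal to a bouquet comes from \cite{E1}. The eigenspace decomposition for power maps is classical in homology \cite{MM}. The degree derivation is familiar from the cyclic homology of graded algebras \cite{Go}. Our route bypasses the $L\log L$ filling estimate of \cite[Theorem B]{E1}, and we make no claim about its optimal form.

\subsection{Outline of the paper}

Section 2 replaces volume by a count of simplices and sets up the algebra. Section 3 proves Theorem \ref{B}. Section 4 deduces Theorem \ref{A} and Corollary \ref{cor}.

\section{Metric setup}

\subsection{Volume and iterated integrals}

Loops are parametrized by $[0,1]$. Moore loops give the same problem, since rescaling them to $[0,1]$ preserves length and is $1$-Lipschitz for the metric of \cite{E1}. A simplex in $\Omega X$ is a Lipschitz family of loops. Its volume is its Hausdorff measure counted with multiplicity, and $\Vol(\sum a_i\sigma_i)=\sum|a_i|\Vol(\sigma_i)$. Our constructions remain valid if multiplicity is ignored.

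We quote two results. The first is Elliott's estimate \cite[\S4]{E2}: for each $\beta$ there is a constant $C$ such that all cycles $Z$ satisfy
\begin{equation}\label{upper}
|\langle\beta,Z\rangle|\le C\,(1+\Suplength(Z))^{r(\beta)}\Vol(Z).
\end{equation}
The second is Chen's theorem on formal homology connections \cite{Ch,Ha}. There is a differential, with decomposable values, on the tensor algebra $U'$ generated by $\widetilde H_{*+1}(X;\R)$. There is also a multiplicative quasi-isomorphism, the \emph{transport}, from the chain algebra of $\Omega X$ to $U'$. In the transport, the coefficient of a word of length $j$ is a sum of iterated integrals of length at most $j$.

\subsection{A combinatorial loop space}

We write $C(\cdot)$ for normalized rational chains, with products given by shuffles, and $\|\cdot\|$ for the $\ell^1$ norm.

Let $G$ be the Kan loop group \cite{Ka} of a $1$-reduced simplicial model of $X$, so that $G_0=\{1\}$. Let $E$ be the simplicial set whose $k$-simplices are the functions $e:\{0,\dots,k\}\to G_k$, with simplicial operators acting on both source and target. It contains $G$ as the constant functions, and $G$ acts freely on it from the left. Define
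\[
\lambda:E\times E\times\Delta^1\to E,\qquad
\lambda(e,e',s)(j)=\begin{cases}e(j)&s(j)=0,\\ e'(j)&s(j)=1.\end{cases}
\]
This is an equivariant homotopy between the two projections, stationary on the diagonal. Thus $E$ is contractible and $E/G$ is a classifying space for $G$. Fix a based homotopy equivalence $|E/G|\to X$ which is piecewise smooth on each simplex.

For $N$ a power of two, a $k$-simplex of $\Lambda_N$ is a pair $\gamma=(e,g)$. Here $g\in G_k$ is the \emph{holonomy}, and $e:[0,1)\to E_k$ takes a constant value $e_i$ on each interval $[(i-1)/N,i/N)$. Put $e_0=1$ and $e_{N+1}=g$. The \emph{steps} of $\gamma$ are the elements $x^{-1}x'\in G_k$, where $x,x'$ are among the entries of $e_i$ and $e_{i+1}$ for some $0\le i\le N$.

We have $\Lambda_N\subset\Lambda_{2N}$; let $\Lambda$ be the union. It has one vertex, so every $1$-chain is a cycle. Since $\Lambda_N=E^N\times G$, the holonomy $\Lambda\to G$ is a weak equivalence.

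Concatenating the images in $X$ of the paths $\lambda(e_i,e_{i+1},\cdot)$, for $0\le i\le N$, defines a \emph{realization} $|\Lambda_N|\to\Omega X$. On $\{(1,g)\}\cong G$ it is the standard weak equivalence $|G|\to\Omega X$, with pauses inserted. Passing from $N$ to $2N$ also only inserts pauses. We use realization to identify $H_*(G)=H_*(\Lambda)$ with $H_*(\Omega X)$.

\begin{lemma}\label{realize}
For each finite set $F\subset G_k$ there is a constant $C$ with the following property. A cycle $x\in C_k(\Lambda_N)$ whose simplices have steps in $F$ is realized by a cycle of suplength at most $CN$ and volume at most $C\|x\|$. This cycle is integral if $x$ is.
\end{lemma}

\begin{proof}
Only finitely many pairs $(e_i,e_{i+1})$ occur modulo $G_k$. Each simplex therefore gives a map $\Delta^k\times[0,N+1]\to X$ assembled from a fixed finite list of Lipschitz maps. Its loops have length $O(N)$, and it is uniformly Lipschitz in the supremum metric. Lifting a normalized cycle to a singular cycle adds only degenerate simplices, which have zero volume.
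\end{proof}

The group $G$ acts on both sides of $\Lambda$ by $k(e,g)k'=(ke,kgk')$. Let $e*e'$ denote concatenation of functions at double speed, and put
\begin{gather*}
(e,g)\cdot(e',g')=(e*ge',gg'),\qquad T\gamma=\gamma\cdot\gamma,\qquad \rho(e,g)=(e_1,1),\\
\iota_1(e,g)=(e*e_N,g),\qquad \iota_2(e,g)=(e_1*e,g).
\end{gather*}
In these formulas $e_1$ and $e_N$ stand for constant functions. The product is balanced over $G$, and longer products are bracketed from the left. The maps $\iota_1,\iota_2$ commute with both actions, while $T$ and $\rho$ commute with conjugation. The steps of $T^j\gamma$ are products of at most two steps of $\gamma$, for every $j$. The maps $\iota_1,\iota_2$ create no new steps.

\subsection{Controlled families}

From now on $\ell$ runs over $1,2,4,\dots$. Fix an integer $d\ge0$ and a real number $a$. A family $x=(x_\ell)$ in $C_k(\Lambda)$ is \emph{controlled} if there are a power of two $C$, an integer $c\ge1$ and a finite set $F\subset G_k$ such that, for all $\ell$:
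\begin{enumerate}
\item[(i)] $x_\ell$ lies in $C_k(\Lambda_{C\ell})$ and its simplices have steps in $F$;
\item[(ii)] $c\ell^kx_\ell$ is integral;
\item[(iii)] if $k\le d$, then $\|x_\ell\|\le C\ell^{-a}$.
\end{enumerate}
Let $\cB^a(d)$ be the complex of families $x$ such that $x$ and $\partial x$ are both controlled, each in its own degree. We omit $d$ when it is fixed. This complex is a module over $C(G\times G^{\rm op})$. Constant families lie in $\cB^0$. \emph{Finite} families, meaning those that vanish for large $\ell$, lie in every $\cB^a$.

The definition and the Leibniz rule give
\begin{equation}\label{product}
\cB^a(d)\cdot\cB^b(d)\subset\cB^{a+b}(d),\qquad
\cB^a(d)_{>0}\cdot\cB^b(d)_{>0}\subset\cB^{a+b}(d+1).
\end{equation}
The second inclusion holds because two factors of positive degree and total degree at most $d+1$ both have degree at most $d$. It will drive our induction. By the first inclusion, the quotient
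\[
Q=Q(d)=\cB^0(d)/\cB^1(d)
\]
inherits a product.

Define the shift $\sS$ by $(\sS x)_\ell=x_{\ell/2}$ and $(\sS x)_1=0$. Put
\[
\sA=\tfrac12(\iota_1+\iota_2)\sS .
\]
The series $(1-\sA)^{-1}=\sum_j\sA^j$ is a finite sum at each $\ell$, and
\begin{equation}\label{sum}
(1-\sA)^{-1}\cB^a\subset\cB^0\qquad(a>0).
\end{equation}
Indeed, (i) is preserved, and (iii) follows from $\sum_\ell\ell^{-a}<\infty$. For (ii), note that $2^j(\ell/2^j)^k$ divides $\ell^k$ when $k\ge1$, while $\sA=\sS$ in degree zero.

\begin{lemma}[Reparametrization]\label{reparam}
Restrict to the submodule of $\cB^a$ consisting of families in $\Lambda_{C\ell}$, for a fixed $C$. The following maps to $\cB^{a-1}$ are chain homotopic.
\begin{enumerate}
\item[(a)] The maps $\sS$ and $\sA$, by a $C(G\times G^{\rm op})$-linear homotopy.
\item[(b)] The maps induced by two fixed products of copies of $\gamma$ and $\rho\gamma$, in any order and bracketing, with the same number of copies of $\gamma$. This homotopy commutes with conjugation and fixes $e(0)$.
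\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=C\ell$. For (a), set $e(1)=e_N$. The identity, $\iota_1$ and $\iota_2$ all have the form $(e,g)\mapsto(e\circ\phi,g)$, with $\phi$ piecewise linear, $\phi(0)=0$ and $\phi(1)=1$. For (b), extend $e$ instead by $e(t+1)=ge(t)$. A product with $j$ copies of $\gamma$ then has the form $(e\circ\phi,g^j)$, with $\phi(0)=0$ and $\phi(1)=j$.

In either case, interpolate linearly between the two functions $\phi$ in $N$ increments. Sample each $e\circ\phi$ at the left endpoints of a grid whose size is a fixed multiple of $N$, fine enough to leave the first and last maps unchanged. At any time $t$, the values of consecutive maps are boundedly many steps apart. Join consecutive maps by applying $\lambda$ at every time, keeping the holonomy fixed.

The resulting prism operator is integral and has the stated equivariance. It sends a simplex to $O(N)$ simplices, whose steps are products of boundedly many degeneracies of the original steps. The homotopy identity gives the required control on boundaries.
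\end{proof}

We only apply this lemma to finitely many families at a time, so fixing $C$ is harmless.

\subsection{Resolutions}

Fix a minimal Adams--Hilton model \cite{AH,BL}. This is a quasi-isomorphism $U\to C(G)$ of differential graded algebras, where $U$ is the tensor algebra on a graded space $V$ with $V_j\cong H_{j+1}(X;\Q)$ for $j\ge1$. It satisfies $\partial V\subset I^2$, where $I=U_{>0}$. We use the standard lifting and uniqueness properties of semifree resolutions \cite[\S6]{FHT}.

Let $H=\Q o\oplus sV$, with $|o|=0$ and $|sv|=|v|+1$. It is finite dimensional, and it vanishes in degree one and above $m=\max(2,\dim X)$. Put $R=U\otimes H\otimes U$. Let $\sigma:U\to R$ be the derivation of degree one with $\sigma v=sv$. The differential
\[
\partial o=0,\qquad \partial(sv)=vo-ov-\sigma\partial v
\]
makes $R$ the usual semifree bimodule resolution of $U$. It satisfies
\begin{equation}\label{sigma}
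(\partial\sigma+\sigma\partial)(a)=ao-oa .
\end{equation}
The modules $P=R\otimes_U\Q$ and $P'=\Q\otimes_UR$ are left and right resolutions of $\Q$. For a $U$-bimodule $M$, set
\[
\cK(M)=\operatorname{Hom}_{U\text{-}U}(R,M),\qquad
\cL(M)=\operatorname{Hom}_U(P,M\otimes_UP).
\]
We grade these complexes homologically and write $D$ for their differentials. An element is determined by its values on $H$, which we call its \emph{components}. Both functors are exact and preserve quasi-isomorphisms.

For $h\in H$, write $\partial h=\sum ah'$ in $P$, with $a\in I$ and $h'\in H$. Define a left module map $\Delta:P\to R\otimes_UP$ by
\[
\Delta h=o\otimes h+\sum\sigma(a)\otimes h'.
\]
To see that it is a chain map, put $\tilde\sigma(ah)=\sigma(a)\otimes h$. The chain map $p\mapsto o\otimes p+(\partial\tilde\sigma+\tilde\sigma\partial)p$ is $U$-linear by \eqref{sigma}, and it agrees with $\Delta$ on $H$. We obtain a natural chain map
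\[
\Gamma:\cK(M)\to\cL(M),\qquad \Gamma f=(f\otimes1)\Delta .
\]

Doubling commutes only with conjugation, so we need a second description of $\cK$. If $M$ is a $C(G\times G^{\rm op})$-module, let $U$ act on it through $k\mapsto(k,k^{-1})$, and put $\cK^c(M)=\operatorname{Hom}_U(P,M)$.

\begin{lemma}\label{conj}
The complexes $\cK(M)$ and $\cK^c(M)$ are chain homotopy equivalent, naturally in the $C(G\times G^{\rm op})$-module $M$.
\end{lemma}

\begin{proof}
Write $\mathbb A=C(G\times G^{\rm op})$. The two functors are represented by the semifree modules $\mathbb A\otimes_{U\otimes U^{\rm op}}R$ and $\mathbb A\otimes_UP$. It suffices to show that both resolve $C(G)$. The first does because $U\otimes U^{\rm op}\to\mathbb A$ is a quasi-isomorphism. For the second, multiplication $G\times G^{\rm op}\to G$ is a trivial principal bundle with group $\{(k,k^{-1})\}$. Hence $\mathbb A\simeq C(G)\otimes U$ as a right $U$-module, and $\mathbb A\otimes_UP\to C(G)$ is a quasi-isomorphism.
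\end{proof}

Next, choose a surjective semifree bimodule resolution $\cJ\to I$ concentrated in positive degrees. Lift it to a map $\cJ\to R$, and let $\cR\supset\cJ$ be the mapping cylinder. Since $I=U\otimes V$ is a semifree left module, $\cJ^{\otimes_Ur}$ resolves $I^r$. In particular, the bimodules
\[
\cM^3=\cJ\otimes_U\cJ\otimes_U\cJ\ \subset\ \cM^2=\cJ\otimes_U\cJ\otimes_U\cR\ \subset\ \cM^0=\cR\otimes_U\cR\otimes_U\cR
\]
map onto $I^3\subset I^2\subset U$ by quasi-isomorphisms. The degree zero part of $\cM^0$ is $\Q$.

Finally, lift $R\to U\to C(G)$ through the holonomy to a bimodule chain map $B:R\to C(\Lambda)$. We regard its values as constant families, and also write $B$ for its composite with $\cR\to R$.

\section{The proof of Theorem \ref{B}}

The following proposition expresses the saving of $1/\ell$ on each letter.

\begin{proposition}\label{main}
For every $d\ge0$, the bimodule map $B:\cJ\to Q(d)$ is nullhomotopic. Equivalently, there is a bimodule map $\xi:\cR\to\cB^0(d)$ of degree one such that $\Phi=B-D\xi$ sends $\cJ$ into $\cB^1(d)$.
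\end{proposition}

For the equivalence, lift a nullhomotopy to $\cB^0(d)$ on the generators of $\cJ$, and extend it by zero on the other generators of $\cR$. We prove the proposition in Section \ref{induction}, after preparing one algebraic and two quantitative statements.

\subsection{The degree derivation}

Suppose that $M$ is nonnegatively graded and has a distinguished element $1\in M_0$. For families, this element is the constant family at the vertex. We say that $W\in\cL(M)$, of degree zero, is an \emph{Euler operator} if
\[
W(h)\equiv|h|\cdot1\otimes h\pmod{M_{>0}\otimes H}
\]
for all homogeneous $h\in H$.

\begin{lemma}\label{euler}
There are an element $\varepsilon\in\cK(\cM^0)$ of degree $-1$ and an Euler operator $w\in\cL(\cM^0)$ such that
\[
D\varepsilon\in\cK(\cM^3),\qquad \Gamma\varepsilon-Dw\in\cL(\cM^2).
\]
\end{lemma}

\begin{proof}
We first work with $I^3\subset I^2\subset U$. Set
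\[
\varepsilon(o)=0,\qquad \varepsilon(sv)=(|v|+1)v,\qquad w(h)=|h|h .
\]
The derivation $\varepsilon\sigma$ multiplies a word of degree $k$ and length $j$ by $k+j$. Let $\partial_jv$ be the part of $\partial v$ of length $j$. Then
\[
D\varepsilon(sv)=(|v|+1)\partial v-\varepsilon\sigma\partial v=\sum_{j\ge2}(2-j)\partial_jv\in I^3 .
\]
If $\partial h=\sum ah'$, then $|h|-|h'|=|a|+1$, and so
\[
(\Gamma\varepsilon-Dw)(h)=\sum\bigl(\varepsilon\sigma(a)-(|a|+1)a\bigr)h'\in I^2\otimes H .
\]
Thus $(\varepsilon,w)$ is a cycle in the mapping cone of $\Gamma:\cK(U/I^3)\to\cL(U/I^2)$. The cone of $\Gamma:\cK(\cM^0/\cM^3)\to\cL(\cM^0/\cM^2)$ maps onto this one by a quasi-isomorphism, so the cycle lifts. The lift of $w$ is an Euler operator because $\cM^0\to U$ is an isomorphism in degree zero.
\end{proof}

\subsection{The eigenvalues of doubling}

Fix $d\ge1$. Let $\Lambda^{[k]}$ consist of the $k$-tuples in $\Lambda$ with a common initial value $e(0)$. Define $\cB^a[k]$ from $\Lambda^{[k]}$ just as $\cB^a$ was defined from $\Lambda$, imposing (i) in each coordinate. Conjugation and $T$ act on all coordinates at once. Let $\rho_i$ be $\rho$ in the $i$th coordinate. These are commuting idempotents, and they commute with $T$. Put
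\[
\cC^a=\cK^c\bigl((1-\rho)\cB^a\bigr),\qquad
\hC^a=\cK^c\bigl((1-\rho_1)(1-\rho_2)\cB^a[2]\bigr).
\]
For $1\le i\le 2m$, let $\pi_i\in\Q[T]$ be the Lagrange polynomials for the nodes $2,4,\dots,2^{2m}$, with $\pi_i(2^i)=1$. They satisfy $\sum_i\pi_i=1$.

\begin{lemma}\label{eigen}
If $z\in\cC^a$ is a cycle of negative degree, then $(T-2^i)\pi_iz$ and $(\pi_i^2-\pi_i)z$ lie in $D\cC^{a-1}$. If $z\in\hC^a$ is a cycle of negative degree, then $\pi_1z\in D\hC^{a-1}$.
\end{lemma}

\begin{proof}
Let $k>m$ and $\Pi=(1-\rho_1)\cdots(1-\rho_k)$. We claim that $\Pi\cB^a[k+1]$ has no homology in degrees at most $m$.

Let $x$ be a cycle in such a degree. We have $\Lambda_N^{[k+1]}=E\times F_N^{k+1}$, where $F_N=\{e_1=1\}\subset\Lambda_N$ has one vertex. Contracting $E$ by $\lambda$ gives a homology in $\cB^a[k+1]$ from $x$ to a cycle $x'$ supported on $F_N^{k+1}$. Hence $x$ is homologous to $\Pi x'$. On $F_N^{k+1}$, the map $\rho_i$ collapses the $i$th factor to its vertex. The Alexander--Whitney image of $\Pi x'$ therefore lies in $C_{>0}(F_N)^{\otimes k}\otimes C(F_N)$, and it vanishes for degree reasons. So the Eilenberg--Zilber homotopy fills $\Pi x'$. In each degree this homotopy is a fixed integral combination of products of simplicial operators, so the filling lies in $\cB^a[k+1]$. Applying $\Pi$ to the fillings proves the claim.

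Since $H$ vanishes above degree $m$, filling components in order of increasing degree shows that $\cK^c(\Pi\cB^a[k+1])$ has no homology in negative degrees.

Now let $z\in\cK^c(\cB^a[2])$ be a cycle of negative degree. For $p,q\ge0$, let $f(p,q)$ be the class in $H_*\cK^c(\cB^{a-1}[2])$ of its image under
\[
(\gamma,\gamma')\mapsto(\gamma^p,\gamma'^{\,q}),\qquad\text{where }\gamma^0=\rho\gamma .
\]
Push $z$ forward by $(\gamma,\gamma')\mapsto(\gamma,\dots,\gamma,\gamma'^{\,q})$, apply $\Pi$, and multiply the first $k$ coordinates. The result is a boundary. By Lemma \ref{reparam}(b), this says that
\[
\sum_{j=0}^k(-1)^{k-j}\binom kj f(j,q)=0\qquad(k>m).
\]
The same holds in the second variable. By Newton's formula, $f$ is a polynomial of degree at most $m$ in each variable.

If $z\in\hC^a$, then $f(p,0)=f(0,q)=0$, so $f(p,p)$ involves only $p^2,\dots,p^{2m}$. The class of $T^jz$ is $f(2^j,2^j)$. Hence $\prod_{i=2}^{2m}(T-2^i)z$ is a boundary, and this is a nonzero multiple of $\pi_1z$.

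If $z\in\cC^a$, apply the same argument to its diagonal and project to the first coordinate. This gives a polynomial in $p$ with no constant term, so $\prod_{i=1}^{2m}(T-2^i)z$ is a boundary. That product divides both $(T-2^i)\pi_i$ and $\pi_i^2-\pi_i$. In each case we project the filling to the required summand.
\end{proof}

\subsection{Summing over scales}

For a module $M$, let $\tau M$ be the submodule consisting of the cycles of degree two and all elements of higher degree. Write $\tau\cC^a=\cK^c(\tau(1-\rho)\cB^a)$. The next statement is the step that avoids the logarithm.

\begin{proposition}\label{compress}
Let $d\ge1$. Let $y\in\cK(\tau\cB^3)$ be a cycle of degree $-2$, and let $u\in\cK(\cB^2)$ have degree $-1$ and satisfy $Du=(1-\sA)y$. Then $(1-\sA)^{-1}u$ is a boundary in $\cK(Q)$.
\end{proposition}

\begin{proof}
By \eqref{sum}, $(1-\sA)^{-1}u$ defines a cycle of $\cK(Q)$. By Lemma \ref{conj} we may replace $\cK$ by $\cK^c$. The idempotent $\rho$ commutes with $\sA$, so we may treat its image and kernel separately.

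The contraction of $E$ shows that $\rho Q\to Q_0$ is a quasi-isomorphism. As $H$ vanishes in degree one, $\cK^c(Q_0)$ vanishes in degree $-1$. This disposes of the image of $\rho$.

We may now assume $y\in\tau\cC^3$ and $u\in\cC^2$. By \eqref{sum}, it suffices to prove that $u$ belongs to
\[
\cN=(1-\sA)\cC^1+D\cC^{1/3}.
\]

\emph{Step 1: geometric series.} For $1\le i\le2m$, write $s=\lceil i/2\rceil$ and put
\[
\sT_i=2^{-i}T\sS^{s},\qquad \Sigma_i=(1-\sT_i)^{-1}=\sum_{j\ge0}\sT_i^j .
\]
Let $x$ be a family of degree $k$, controlled with exponent $a$. The families $\sT_i^jx$ satisfy (i) uniformly in $j$. They satisfy (ii) uniformly in $j$ if $sk\ge i$. This holds for $k\ge1$ when $i=1$, and for $k\ge2$ in general. For $k\le d$ we have
\[
\|(\sT_i^jx)_\ell\|\le C\ell^{-a}\,2^{(as-i)j},
\]
and the term vanishes once $2^{sj}>\ell$. Since $i/s\ge3/2$ for $i\ge2$, summing gives
\begin{equation}\label{series}
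\begin{gathered}
\Sigma_1\cC^{4/3}\subset\cC^1,\qquad \Sigma_1\hC^{1/3}\subset\hC^{1/3},\\
\Sigma_i\,\tau\cC^a\subset\tau\cC^a\qquad(i\ge2,\ a<3/2).
\end{gathered}
\end{equation}

Let $\nabla:\cC^a\to\hC^a$ be the diagonal followed by $(1-\rho_1)(1-\rho_2)$. It commutes with $T$ and $\sS$. Let $\cat:\hC^a\to\cC^a$ be induced by the product. Put $\iota_1'\gamma=\gamma\cdot\rho\gamma$, and note that $\iota_2\gamma=\rho\gamma\cdot\gamma$. On $\cC^a$ we then have $\cat\nabla=T-\iota_1'-\iota_2$. A single application of $\lambda$ joins $\iota_1'$ to $\iota_1$, because $ge_1$ and $e_N$ are two steps apart. Thus there is an operator $\eta$, preserving every $\cC^a$, with
\begin{equation}\label{compare}
\sT_1-\sA=\tfrac12\sS\cat\nabla+D\eta+\eta D .
\end{equation}

\emph{Step 2: components of degree one.} Let $i\ge2$ and $a>1$. Suppose that $x\in\cC^a$ has degree $-1$ and $Dx\in\tau\cC^a$. We claim that subtracting from $\pi_ix$ the boundary of an element with finite components gives an element $(\pi_ix)'\in\tau\cC^a$.

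The components of $x$ of degree one are finite families, by (ii), (iii) and $a>1$. The map $T$ acts as $2$ on $H_1(\Lambda)$, and $\pi_i(2)=0$. So the components $\pi_ix(sv)$ with $|v|=1$ bound finite families. Take these fillings as the only nonzero components of an element of degree zero, and subtract its boundary. This removes the components of degree one. For $|v|=2$ we have $\partial(sv)=vo$ in $P$. Hence the boundary of the component at $sv$ is $\pi_iDx(sv)$, which has degree one and vanishes. This proves the claim.

\emph{Step 3: every cycle $z\in\cC^{4/3}$ of degree $-1$ lies in $\cN$.} We treat each $\pi_iz$ separately.

For $i=1$, take the cycle $x=\Sigma_1\pi_1z\in\cC^1$. Lemma \ref{eigen} gives $\nabla\pi_1z=Db$ with $b\in\hC^{1/3}$. By \eqref{compare} and \eqref{series},
\[
\pi_1z=(1-\sT_1)x=(1-\sA)x-D\bigl(\tfrac12\sS\cat\Sigma_1b+\eta x\bigr)\in\cN .
\]

For $i\ge2$, put $z_i=(\pi_iz)'$ and take the cycle $x=\Sigma_iz_i\in\cC^{4/3}$. Lemma \ref{eigen} gives $(1-2^{-i}T)z_i=Db$ with $b\in\cC^{1/3}$ of degree zero. The element $b$ has no components below degree two. Its components of degree two are cycles, since $Db$ has none of degree one. So $b\in\tau\cC^{1/3}$, and $\Sigma_ib\in\cC^{1/3}$. Now
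\[
z_i=(1-\sS)(1+\sS+\dots+\sS^{s-1})x+D\sS^s\Sigma_ib .
\]
By Lemma \ref{reparam}(a), replacing the factor $1-\sS$ by $1-\sA$ changes the right side by an element of $D\cC^{1/3}$. Hence $z_i\in\cN$, and so $\pi_iz\in\cN$.

\emph{Step 4: reduction to a cycle.} We construct $x\in\cC^1$ such that
\begin{equation}\label{goal}
Dx=y,\qquad (1-\sA)x\in\cC^{4/3}+D\cC^{1/3}.
\end{equation}
This will finish the proof, since $u-(1-\sA)x$ is then a cycle in $\cC^{4/3}+D\cC^{1/3}$, and Step 3 applies.

The hypothesis and Lemma \ref{reparam}(a) give $(1-\sS)y\in D\cC^2$. We also have $1-\sT_i=(1-\sS^s)+\sS^s(1-2^{-i}T)$. So Lemma \ref{eigen} provides $u_i,x_0\in\cC^2$ with
\[
Du_i=(1-\sT_i)\pi_iy,\qquad Dx_0=y-\sum_i\pi_i^2y .
\]
Using Step 2 and \eqref{series}, set
\[
x_1=\Sigma_1\pi_1u_1\in\cC^1,\qquad x_i=\Sigma_i(\pi_iu_i)'\in\cC^{4/3}\quad(i\ge2).
\]
Then $Dx_i=\pi_i^2y$ for $i\ge1$, so $x=\sum_{i=0}^{2m}x_i$ has boundary $y$. The second condition in \eqref{goal} needs checking only for $x_1$.

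By Lemma \ref{eigen}, $\nabla\pi_1y=Db$ with $b\in\hC^2$. Then $\nabla u_1-(1-\sT_1)b$ is a cycle in $\hC^2$. By the same lemma, its image under $\pi_1$ is $Db'$ for some $b'\in\hC^1$. Applying $\Sigma_1$ gives
\[
\nabla x_1=\pi_1b+D\Sigma_1b'\in\hC^2+D\hC^{1/3}.
\]
Since $Dx_1\in\cC^3$, equation \eqref{compare} yields
\[
(1-\sA)x_1=\pi_1u_1+(\sT_1-\sA)x_1\in\cC^2+D\cC^{1/3}.
\]
This proves \eqref{goal}.
\end{proof}

\subsection{The induction}\label{induction}

\begin{proof}[Proof of Proposition \ref{main}]
For $d=0$, take $\xi=0$. This works because $\cJ$ lies in positive degrees and all $1$-chains are cycles.

Suppose that $\xi$ and $\Phi$ have been found for $d$. In the rest of the proof, $\cB^a$ and $Q$ stand for $\cB^a(d+1)$ and $Q(d+1)$.

\emph{Step 1: a closed Euler operator in $\cL(Q)$.} Let $\Psi=\Phi\cdot\Phi\cdot\Phi$, a bimodule chain map on $\cM^0$. For $\ell\ge2$, put $\theta_\ell=\xi_{\ell/2}-\xi_\ell$, so that $D\theta_\ell=\Phi_\ell-\Phi_{\ell/2}$. Define $\Xi_1=0$ and, with the Koszul sign rule,
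\[
\Xi_\ell=\theta_\ell\cdot\Phi_\ell\cdot\Phi_\ell+\Phi_{\ell/2}\cdot\theta_\ell\cdot\Phi_\ell+\Phi_{\ell/2}\cdot\Phi_{\ell/2}\cdot\theta_\ell\qquad(\ell\ge2).
\]
Then $(1-\sS)\Psi=\Psi_*+D\Xi$, where $\Psi_*$ equals $\Psi$ at $\ell=1$ and vanishes elsewhere. The values of $\Psi_*$ are finite families. On $\cM^2$ the first two factors in each product have positive degree, so \eqref{product} gives
\[
\Psi\cM^3\subset\tau\cB^3,\qquad \Psi\cM^2\subset\cB^2,\qquad
\Xi\cM^3\subset\cB^2,\qquad \Xi\cM^2\subset\cB^1 .
\]
This is where control passes from degree $d$ to degree $d+1$.

Take $\varepsilon$ and $w$ from Lemma \ref{euler}, and put
\[
f=\Gamma\varepsilon-Dw,\qquad y=\Psi D\varepsilon\in\cK(\tau\cB^3),\qquad F=\Psi f\in\cL(\cB^2).
\]
Then $Dy=0$ and $DF=\Gamma y$. Let $\chi$ be the homotopy of Lemma \ref{reparam}(a), with $D\chi=\sS-\sA$. Set
\[
u=\Psi_*\varepsilon+\Xi D\varepsilon+\chi y\in\cK(\cB^2),\qquad
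t=\Psi_*w-\Xi f-\chi F\in\cL(\cB^1).
\]
The Leibniz rule gives
\[
Du=(1-\sA)y,\qquad Dt=\Gamma u-(1-\sA)F .
\]
By Proposition \ref{compress}, $(1-\sA)^{-1}u=Db$ in $\cK(Q)$ for some $b$ of degree zero. The component $b(o)$ is a sequence of scalars. Subtracting the cycle $b(o)B$, we may assume $b(o)=0$. By \eqref{sum} we can define
\[
W=(1-\sA)^{-1}t-\Gamma b\in\cL(Q).
\]
It is a cycle, because $F$ vanishes in $\cL(Q)$. Only $(1-\sA)^{-1}\Psi_*w$ contributes to its coefficients of degree zero, so $W$ is an Euler operator.

\emph{Step 2: a left module chain map $\mu:P\to Q$ with $\mu(o)=1$.} Let $P_{\le j}=U\otimes H_{\le j}$, a submodule of $P$. For $2\le j\le m$, the chain map $W_j=\Gamma B-W/j$ satisfies
\[
W_j(h)\equiv(1-|h|/j)\cdot1\otimes h\pmod{Q_{>0}\otimes H}.
\]
It therefore sends $P_{\le j}$ into $Q\otimes_UP_{\le j-1}$, and it sends $o$ to $1\otimes o$. Apply $W_m,W_{m-1},\dots,W_2$ in turn to the last tensor factor. Since $P_{\le1}=Uo$, the result is a map $P\to Q^{\otimes_U(m-1)}$. Multiplying the factors gives $\mu$.

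Lemma \ref{euler} applies equally to $U^{\rm op}$, and Proposition \ref{compress} concerns only bimodules. So Steps 1 and 2, with left and right interchanged, give a right module chain map $\mu':P'\to Q$ with $\mu'(o)=1$.

\emph{Step 3: the nullhomotopy.} The bimodule $P\otimes P'$ resolves $\Q$. Lift the augmentation of $R$ to a map $R\to P\otimes P'$, and compose with $\mu\cdot\mu'$. This gives a bimodule chain map $\nu:R\to Q$ which agrees with $B$ in degree zero.

Choose a lift $\kappa:R\to R^{\otimes_U(m+1)}$ of the identity of $U$. The product of $m+1$ copies of $B-\nu$ vanishes in degrees at most $m$, and $R$ is generated in those degrees. Therefore
\[
(B-\nu)^{m+1}\kappa=0 .
\]
Expand the left side. The term $B^{m+1}\kappa$ is homotopic to $B$, since both lift $R\to C(G)$ through the holonomy. Every other term contains a factor $\nu$, so it factors through a bimodule
\[
M=R^{\otimes_Ui}\otimes_U(P\otimes P')\otimes_UR^{\otimes_U(m-i)} .
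\]
The augmentation $M\to\Q$ is a quasi-isomorphism. As $\cJ$ is semifree and lies in positive degrees, every bimodule chain map $\cJ\to M$ is nullhomotopic. Hence $B$ is nullhomotopic on $\cJ$, which completes the induction.
\end{proof}

\subsection{The cycles $Z_\ell$}

First suppose that $\zeta\in H_n(\Omega X;\Q)$ is represented by a cycle in $I^r$. Lift this cycle to a cycle $z\in\cJ^{\otimes_Ur}$. Take $\Phi$ from Proposition \ref{main} with $d=n$. By \eqref{product},
\[
x=(\Phi\cdots\Phi)(z)\in\cB^r(n).
\]
Each $\Phi_\ell$ is homotopic to $B$ as a bimodule map, and the holonomy is multiplicative. So each cycle $x_\ell$ represents $\zeta$.

By (i)--(iii), the cycle $c\ell^nx_\ell$ is integral and has norm $O(\ell^{n-r})$. It lies in $\Lambda_{C\ell}$ and has steps in a fixed finite set. Its realization $Z_\ell$ satisfies the bounds of Theorem \ref{B}, by Lemma \ref{realize}.

It remains to identify the classes so obtained. Let $F^r\subset H_n(\Omega X;\R)$ be the image of $H_n(I^r)\otimes\R$. Let $A^r$ be the annihilator of all classes $\beta$ with $r(\beta)<r$. We claim that
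\begin{equation}\label{filtration}
F^r=A^r .
\end{equation}
For $\zeta$ as above and $r(\beta)<r$, applying \eqref{upper} to $Z_\ell/(c\ell^n)$ gives $|\langle\beta,\zeta\rangle|=O(1/\ell)$. Hence $F^r\subset A^r$.

Conversely, let $I'=U'_{>0}$ in Chen's algebra. Through the transport, a cocycle on $U'/I'^{\,r}$ gives a closed iterated integral of length less than $r$. So the transport of a class in $A^r$ vanishes in $H_n(U'/I'^{\,r})$, and therefore comes from $H_n(I'^{\,r})$. The algebras $U'$ and $U\otimes\R$ are both minimal models of the chain algebra of $\Omega X$, so they are isomorphic \cite{BL}. Any isomorphism preserves the powers of the ideal of elements of positive degree. Hence $\dim A^r\le\dim F^r$, which proves \eqref{filtration}.

A rational class with $r(\zeta)\ge r$ lies in $A^r$. By \eqref{filtration} it is represented by a cycle in $I^r$, and Theorem \ref{B} follows. \qed

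\section{The proof of Theorem \ref{A}}

Let $r=r(\beta)$. The estimate \eqref{upper} gives
\[
\delta_\beta^{\mathbb Z}(L)\le\delta_\beta(L)\lesssim L^{n+r}.
\]
The space $H_n(\Omega X;\R)$ is finite dimensional, so the definition of $r(\beta)$ implies that $\beta$ does not vanish on $A^r$. By \eqref{filtration}, $A^r$ is spanned by rational classes. Choose a rational $\zeta\in A^r$ with $\langle\beta,\zeta\rangle>0$, and take $c$, $C$ and $Z_\ell$ from Theorem \ref{B}.

For large $L$, choose a power of two $\ell$ with $C\ell\le L<2C\ell$, and put
\[
k=\bigl\lfloor L^n/(C\ell^{n-r})\bigr\rfloor\asymp L^r .
\]
The integral cycle $kZ_\ell$ has suplength at most $L$ and volume at most $L^n$. Moreover,
\[
\langle\beta,kZ_\ell\rangle=kc\ell^n\langle\beta,\zeta\rangle\asymp L^{n+r}.
\]
This proves the first part.

For the second part, let $r=r(\zeta)$. The lower bound on volume follows from \eqref{upper}. For the upper bound, write $\zeta$ as a real combination of rational classes in $A^r$. Represent each of them by its cycle $Z_\ell/(c\ell^n)$, with $\ell$ chosen as above. These cycles have suplength at most $L$ and volume $O(L^{-r})$. \qed

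\begin{proof}[Proof of Corollary \ref{cor}]
A class of length one is represented by $\int\omega$ with $\omega$ closed, so it evaluates on $\alpha$ through the Hurewicz image of $\alpha$ in $H_5(Y;\R)$. That image is zero. Hence every $\beta'$ detecting $\alpha$ has $r(\beta')\ge2$, and Theorem \ref{A} gives $\delta_{\beta'}(L)\gtrsim L^6$. On the other hand, $\delta_\alpha(L)=o(L^6)$ by \cite{BM}. Elliott's class has a representative of length two, so its distortion is of order exactly $L^6$.
\end{proof}

\end{document}
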